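\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{A critical one-direction regularity condition for the 3D incompressible Navier-Stokes equations with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strong solution of the incompressible Navier-Stokes equations in a half-space or a channel, with the no-slip boundary condition, cannot blow up at time $T$ if one derivative parallel to the wall, $\p_3u$, belongs to $L^q((0,T);L^p)$, where $2/q+3/p=2$ and $2<p<\infty$. The condition is scale invariant, it can be imposed locally, and no Type~I bound is assumed. The proof uses neither the vorticity equation nor the local energy inequality for the main estimate. It rests on a square function of the Stokes semigroup, restricted to a plane, which replaces the kinetic energy of that plane.
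\end{abstract}

\section{Introduction}
This paper concerns conditional regularity for the incompressible Navier-Stokes equations (NSE) in the presence of a solid wall,
\begin{equation}\label{NSE}
\begin{split}
u_t-\Delta u+u\cdot\na u+\na\pi&=0,\\
\dv u&=0,
\end{split}
\end{equation}
in $D\times(0,T)$, with $u=0$ on $\p D\times(0,T)$. By a strong solution we mean a solution that belongs to $C([0,T);H^1_0(D))\cap L^2_{\rm loc}([0,T);H^2(D))$. We prove the following.

\begin{thm}\label{thm_main}
Let $D$ be the half-space $\{x_1>0\}$ or the channel $\{0<x_1<1\}$, and let $u$ be a strong solution of \eqref{NSE} on $(0,T)$, where $T<\infty$. If
\begin{equation}\label{cond}
\p_3u\in L^q((0,T);L^p(D)),\qquad \frac2q+\frac3p=2,\qquad 2<p<\infty,
\end{equation}
then $u$ can be continued as a strong solution beyond $T$.
\end{thm}

We deduce it from a local statement.

\begin{thm}\label{thm_loc}
Let $D$ be a half-space, a channel, or a smooth bounded domain, let $u$ be a strong solution of \eqref{NSE} on $(0,T)$, and let $p,q$ be as in \eqref{cond}. Let $B$ be a ball centered at $x_0\in\overline D$ such that either $B\subset D$, or $B\cap D$ is a half-ball whose flat face is parallel to the $x_3$-axis. If $\p_3u\in L^q((0,T);L^p(B\cap D))$, then $u$ is bounded near $(x_0,T)$.
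\end{thm}

Conditions of this kind express the expectation that a flow which is close to being two-dimensional does not blow up. On $\RR^3$, Beir\~ao da Veiga \cite{B} obtained regularity when the full gradient lies in $L^q_tL^p_x$ with $2/q+3/p=2$, and Penel and Pokorn\'y \cite{PP} did so when $\p_3u$ lies in such a space with $2/q+3/p\le3/2$. Kukavica and Ziane \cite{KZ} reached the scale invariant line for $\p_3u$ when $9/4\le p\le3$; an interior version is in \cite{KRZ}. The range was later enlarged to $3/2<p\le3$ by Skal\'ak \cite{Sk} and to $3/2<p\le6$ by Chen, Fang, and Zhang \cite{CFZ}.

Larger exponents required a different idea, namely to estimate the energy in thin slabs, as Chae and Wolf \cite{CW} and Wang, Wu, and Zhang \cite{WWZ} had done for one velocity component. In this way Kukavica and O\.za\'nski \cite{KO} covered all $p\in(3/2,\infty)$ with a logarithmic loss in time, and Chen, Le, and Qian \cite{CLQ} covered them with the Lorentz space $L^{q,1}$ in time. Recently Chen, Chen, and Zhang \cite{CCZ} removed the loss, and so settled the problem on $\RR^3$ for $3/2<p\le\infty$, by bounding the kinetic energy of each plane $\{x_3=a\}$.

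None of these results allows a wall, and the methods meet two obstructions there. First, the wall creates vorticity, so that the two-dimensional enstrophy cancellation used in \cite{KZ,CFZ,CCZ} is lost. Second, the pressure is no longer a singular integral of $u\otimes u$. It has a harmonic part, linear in the wall shear, which the energy does not control and which enters every localized energy balance. For comparison, the no-slip criteria of Giga, Hsu, and Maekawa \cite{GHM} and of Barker and Prange \cite{BP}, which reduce to a planar flow through the direction of the vorticity, assume an a~priori scale invariant (Type~I) bound.

To our knowledge, Theorem~\ref{thm_main} is the first scale invariant criterion in terms of one directional derivative that holds up to a no-slip boundary, for any exponent. It includes the range of \cite{KZ} and the range $6<p<\infty$ that was open on $\RR^3$ until \cite{CCZ}. It does not give the entire range known on $\RR^3$: the exponents $3/2<p\le2$ and $p=\infty$ are not covered, and neither are curved walls.

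Our approach keeps the point of view of \cite{CW,KO,CCZ}, but changes the quantity attached to a plane. With $A$ denoting the Stokes operator, we use a variant of
\[
\int_0^\infty\int_{\{x_3=a\}}|\na e^{-sA}u|^2\dd x_1\dd x_2\dd s,
\]
that is, the dissipation that the Stokes flow starting from $u$ will produce on the plane. This is the classical solution of a Lyapunov equation. Its evolution contains no pressure and no linear error term. If $u$ does not depend on $x_3$, it is a multiple of the planar energy, and the nonlinear term cancels. The work lies in showing that, in general, the nonlinear term is controlled by $\p_3u$ and the dissipation on the same plane. For this we use Ukai's formula \cite{U}.

\section{Proof of Theorem~\ref{thm_main}}
We first work in $\Omega\coloneqq\{x_1>0\}=\Sigma\times\RR$, where $\Sigma\coloneqq(0,\infty)\times\RR$. For a function $g$ on $\Omega$ we write $g[a]\coloneqq g(\cdot,\cdot,a)$. The symbols $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle$ refer to $L^r(\Sigma)$ and $L^2(\Sigma)$. Functions on $\Sigma$ are regarded as independent of $x_3$, which gives a meaning to their gradient and divergence. We fix $p,q$ as in \eqref{cond} and always write
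\[
\beta\coloneqq1-\frac1p,\qquad \lambda\coloneqq\sqrt s .
\]
Note that if $b=\|\p_3u\|_{L^p(\Omega)}$, then
\begin{equation}\label{holder}
\|u[a]-u[a']\|_p\le b\,|a-a'|^\beta .
\end{equation}

Let $\PP$ be the Leray projection and $A$ the Stokes operator in $L^2(\Omega)$, and set
\[
S(s)\coloneqq e^{-sA}\PP,\qquad \Gamma(s)\coloneqq\bigl(\na S(s),\ s\,\p_s\na S(s)\bigr).
\]
We denote by $\PP^\flat,A^\flat,S^\flat,\Gamma^\flat$ the same objects for three-component fields on $\Sigma$. Thus $A^\flat$ is the planar Stokes operator on the first two components and minus the Dirichlet Laplacian on the third. For $u\in D(A)$, $f\in L^2(\Omega)$, and $a\in\RR$ we set
\[
\begin{split}
\cE_a(u,f)&\coloneqq\int_0^\infty\langle\Gamma(s)u[a],\Gamma(s)f[a]\rangle\dd s,\qquad \cE_a(u)\coloneqq\cE_a(u,u),\\
\cD_a(u)&\coloneqq\|\na u[a]\|_2^2+2\int_0^\infty s\,\|\p_s\na S(s)u[a]\|_2^2\dd s .
\end{split}
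\]
Since $\p_3$ commutes with $A$, we have $\|\na h[a]\|_2^2\le2\|A^{1/2}h\|_{L^2}\|Ah\|_{L^2}$ for $h\in D(A)$. Hence
\begin{equation}\label{trace}
\|\Gamma(s)f[a]\|_2\lec s^{-3/4}\|f\|_{L^2(\Omega)},\qquad
\|\Gamma(s)u[a]\|_2\lec\min\{1,s^{-3/4}\}\|u\|_{H^2(\Omega)},
\end{equation}
and $\cE_a$ is bounded on $D(A)\times L^2(\Omega)$, uniformly in $a$. If $g(s)=\na S(s)u[a]$, then $\Gamma(s)Au[a]=-(g',sg'')$. An integration by parts in $s$ therefore gives
\begin{equation}\label{lyap}
2\cE_a(u,Au)=-\int_0^\infty\Bigl(\frac{\mathrm d}{\mathrm ds}\|g\|_2^2+s^2\frac{\mathrm d}{\mathrm ds}\|g'\|_2^2\Bigr)\dd s=\cD_a(u).
\end{equation}

The next lemma compares the Stokes flow on a plane with the two-dimensional Stokes flow. We prove it at the end of the paper. Let
\[
K_\sigma(\tau)\coloneqq\lambda^{-1}(1+|\tau|/\lambda)^{-1-\sigma},
\]
so that $\int K_\sigma(\tau)|\tau|^\mu\dd\tau\lec\lambda^\mu$ for $0\le\mu<\sigma$.

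\begin{lemma}[Stokes flow on planes]\label{lem}
\textup{(i)} Let $T(s)=\Gamma(s)\dv$ and $(\nu,\sigma)=(2,1)$, or let $T(s)=S(s)\dv$ and $(\nu,\sigma)=(1,\frac12)$. There are operators $T^\tau(s)$, acting on functions on $\Sigma$, such that
\[
T(s)F[a]=\int_\RR T^\tau(s)F[a+\tau]\dd\tau,\qquad \int_\RR T^\tau(s)\dd\tau=T^\flat(s),
\]
and
\begin{equation}\label{kernel}
\|T^\tau(s)F\|_{r_2}\lec\lambda^{-\nu-\frac2{r_1}+\frac2{r_2}}K_\sigma(\tau)\|F\|_{r_1}
\end{equation}
for $1\le r_1\le r_2<\infty$, provided $r_2\ge2$ in the second case.

\textup{(ii)} We have $\|\Gamma^\flat(s)g\|_{p'}\lec\lambda^{-1}\|g\|_{p'}$.

\textup{(iii)} Let $u\in D(A)$ with $b=\|\p_3u\|_{L^p(\Omega)}<\infty$, and let $v=u[a]$. Then
\begin{equation}\label{holderS}
\|\na S(s)u[a]-\na S(s)u[a']\|_p\lec b\,\lambda^{-1}|a-a'|^\beta,
\end{equation}
and there exists $v^*\in\PP^\flat L^2(\Sigma)$ such that
\begin{align}
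\|\Gamma(s)u[a]-\Gamma^\flat(s)v^*\|_p&\lec b\,\lambda^{-1/p},\label{compare}\\
|\langle v^*,\dv(v\otimes v)\rangle|&\lec b\,\|v\otimes v\|_{W^{1,p'}(\Sigma)}.\label{cancel}
\end{align}
\end{lemma}

The main step is the following inequality at a fixed time.

\begin{prop}\label{prop}
Let $u\in D(A)$ with $b=\|\p_3u\|_{L^p(\Omega)}<\infty$, and let $M\coloneqq1+\sup_\tau\cE_\tau(u)$. Then, for all $a\in\RR$ and $f\in L^2(\Omega)$,
\begin{align}
|\cE_a(u,\dv(u\otimes u))|+|\cE_a(u,f)|&\le\frac14\cD_a(u)+C\bigl(b^q+\|f\|_{L^2(\Omega)}^{4/3}\bigr)M,\label{main_est}\\
\|u[a]\|_4^4&\le C\bigl(M\cD_a(u)+M^2b^q\bigr),\label{L4}
\end{align}
where $C$ depends only on $p$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop}]
We may take $a=0$ and $u\neq0$, so that $b>0$. We write $\cD=\cD_0(u)$ and $v=u[0]$. It suffices to show that
\begin{equation}\label{normal}
b\le1\qquad\text{and}\qquad\cD\le M
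\end{equation}
imply
\begin{equation}\label{goal}
|\cE_0(u,\dv(u\otimes u))|\lec bM,\qquad|\cE_0(u,f)|\lec M^{1/2}\|f\|_{L^2(\Omega)},\qquad\|v\|_4\lec M^{1/2}.
\end{equation}
Indeed, replacing $u$ and $f$ by $\ell u(\ell x)$ and $\ell^3f(\ell x)$ leaves $M$ unchanged. It multiplies $b$ by $\ell^{2/q}$ and $\|f\|_{L^2}$ by $\ell^{3/2}$, and it multiplies $\cD$, $\|v\|_4^4$, and both terms on the left of \eqref{main_est} by $\ell^2$. Choosing $\ell^{-2}=\max\{\cD/M,b^q\}$, we arrive at \eqref{normal}. Then \eqref{goal} bounds the left side of \eqref{main_est} by a multiple of
\[
M\bigl(b\,(\ell^{-2})^{1-1/q}+\|f\|_{L^2}(\ell^{-2})^{1/4}\bigr),
\]
and it gives $\|v\|_4^4\lec M^2\ell^{-2}$. Since $M\ell^{-2}\le\cD+Mb^q$, both claims follow, the first by Young's inequality. From now on we assume \eqref{normal}.

\smallskip
\emph{Step 1. Bounds on the planes.} Let $U(s)\coloneqq S(s)u$. The one-dimensional Sobolev inequality on $(s,2s)$ and the definition of $\cE_\tau$ give
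\begin{equation}\label{gradU}
\|\na U(s)[\tau]\|_2\lec M^{1/2}\lambda^{-1}\qquad\text{for all }s>0,\ \tau\in\RR .
\end{equation}
Define $r>2$ by $\frac1r=\frac{1-\theta}2+\frac\theta p$, where $\theta=\frac1p$. Then $0<\delta\coloneqq\frac12-\frac1r<\frac1{2p}$. We claim that, with $X\coloneqq L^2(\Sigma)+L^r(\Sigma)$,
\begin{equation}\label{Xbound}
\|u[\tau]\|_X\lec M^{1/2}\qquad\text{for all }\tau\in\RR .
\end{equation}
To see this, let $T(s)=S(s)\dv$ and write
\[
u=2\int_0^\infty AS(2s)u\dd s=-2\int_0^\infty T(s)\na U(s)\dd s .
\]
By \eqref{kernel} and \eqref{gradU}, $\|T(s)\na U(s)[\tau]\|_r\lec M^{1/2}\lambda^{-2-2\delta}$, which is integrable over $s>1$. For $s<1$ we split
\[
T(s)\na U(s)[\tau]=S^\flat(s)\dv\bigl(\na U(s)[\tau]\bigr)+\int T^{\tau'}(s)\bigl(\na U(s)[\tau+\tau']-\na U(s)[\tau]\bigr)\dd\tau'.
\]
Since $\int_0^\infty\|\na S^\flat(s)\varphi\|_2^2\dd s\le\frac12\|\varphi\|_2^2$, duality shows that the integral of the first term over $(0,1)$ has $L^2$ norm at most $\cE_\tau(u)^{1/2}$. Interpolating between \eqref{gradU} and \eqref{holderS}, we bound the $L^r$ norm of the difference in the second term by $CM^{1/2}\lambda^{-1}|\tau'|^{\theta\beta}$. As $\theta\beta<\frac12$, the second term is thus $O(M^{1/2}\lambda^{-2+\theta\beta})$ in $L^r$, which is integrable over $s<1$. This proves \eqref{Xbound}.

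On the central plane we also have $\|\na v\|_2\le M^{1/2}$. Extend $v$ by zero and let $\eta$ be a fixed mollifier. Then $\|v-\eta*v\|_{H^1}\lec\|\na v\|_2$, and $\|\eta*v\|_{L^\rho}\lec\|v\|_X$ for $\rho\ge r$. Therefore
\begin{equation}\label{vbound}
\|v\|_\rho\lec_\rho M^{1/2}\qquad\text{for }r\le\rho<\infty .
\end{equation}
The exponents $4$, $2p'$, and $2p/(p-2)$ all exceed $r$. We obtain the last estimate in \eqref{goal}, as well as
\begin{equation}\label{vv}
\|v\otimes v\|_{W^{1,p'}(\Sigma)}\lec\|v\|_{2p'}^2+\|v\|_{2p/(p-2)}\|\na v\|_2\lec M .
\end{equation}

Next, let $\gamma(s)\coloneqq\|\Gamma(s)u[0]\|_2$ and $g(s)\coloneqq\na U(s)[0]$. We have $\int_0^\infty s\|g'\|_2^2\dd s\le M$ by \eqref{normal}, and $\|g(1)\|_2\lec M^{1/2}$ by \eqref{gradU}. Hence $\|g(s)\|_2^2\lec M(1+|\log s|)$ for $s<1$. Together with the Cauchy-Schwarz inequality for the component $sg'$, this gives
\begin{equation}\label{gamma}
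\int_0^1\gamma(s)s^{\epsilon-1}\dd s\lec_\epsilon M^{1/2}\quad\text{for every }\epsilon>0,\qquad\int_1^\infty\gamma(s)^2\dd s\le M .
\end{equation}
The second estimate in \eqref{goal} follows from \eqref{gamma} and \eqref{trace}.

\smallskip
\emph{Step 2. Freezing the nonlinearity.} Let $N\coloneqq\dv(v\otimes v)$ and $\tilde u[\tau]\coloneqq u[\tau]-v$, and now let $T(s)=\Gamma(s)\dv$. By Lemma~\ref{lem}(i),
\[
Z(s)\coloneqq\Gamma(s)\dv(u\otimes u)[0]-\Gamma^\flat(s)N=\int T^\tau(s)\bigl(\tilde u[\tau]\otimes u[\tau]+v\otimes\tilde u[\tau]\bigr)\dd\tau .
\]
We claim that, for some $\mu=\mu(p)>0$,
\begin{equation}\label{Z}
\|Z(s)\|_2\lec bM^{1/2}\begin{cases}\lambda^{-1-2/p},&\lambda\ge1,\\ \lambda^{-2+\mu},&\lambda\le1.\end{cases}
\end{equation}
We apply \eqref{kernel} with $r_2=2$, once with $\frac1{r_1}=\frac1p+\frac12$ and once with $\frac1{r_1}=\frac1p+\frac1r$. Both values of $r_1$ lie in $[1,2]$. Since $2\delta<1/p$, we get
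\begin{equation}\label{prod}
\|T^\tau(s)(h_1\otimes h_2)\|_2\lec\lambda^{-2-2/p}(1+\lambda)^{1/p}K_1(\tau)\|h_1\|_p\|h_2\|_X,
\end{equation}
and likewise for $h_2\otimes h_1$. By \eqref{holder} and \eqref{Xbound}, it follows that
\[
\|Z(s)\|_2\lec bM^{1/2}\lambda^{-1-3/p}(1+\lambda)^{1/p}.
\]
This proves \eqref{Z} for $\lambda\ge1$. If $p>3$, it also proves it for $\lambda\le1$, with $\mu=1-3/p$.

Suppose that $2<p\le3$ and $\lambda\le1$, and write the product in the definition of $Z$ as $\tilde u\otimes v+v\otimes\tilde u+\tilde u\otimes\tilde u$. By \eqref{holder} and \eqref{vbound}, the first two terms are $O(bM^{1/2}|\tau|^\beta)$ in $L^2$, so they contribute $O(bM^{1/2}\lambda^{-2+\beta})$. For the third we use $K_1(\tau)\le\lambda\tau^{-2}$. By \eqref{kernel} with $r_1=p/2$, the region $|\tau|\le1$ contributes at most a multiple of
\[
b^2\lambda^{-1-4/p}\int_0^1\lambda\,\tau^{2\beta-2}\dd\tau\lec b\,\lambda^{-4/p},
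\]
where we used $2\beta>1$, that is, $p>2$. By \eqref{prod}, the region $|\tau|>1$ contributes at most a multiple of
\[
bM^{1/2}\lambda^{-2-2/p}\int_1^\infty\lambda\,\tau^{\beta-2}\dd\tau\lec bM^{1/2}\lambda^{-1-2/p}.
\]
Thus \eqref{Z} holds with $\mu=1-2/p$.

\smallskip
\emph{Step 3. The planar cancellation.} With $v^*$ from Lemma~\ref{lem}(iii), we have
\[
\begin{split}
\cE_0(u,\dv(u\otimes u))&=\int_0^\infty\langle\Gamma u[0],Z\rangle\dd s+\int_0^\infty\langle\Gamma u[0]-\Gamma^\flat v^*,\Gamma^\flat N\rangle\dd s+\int_0^\infty\langle\Gamma^\flat v^*,\Gamma^\flat N\rangle\dd s\\
&=:I_1+I_2+I_3 .
\end{split}
\]
By \eqref{gamma} and \eqref{Z}, $|I_1|\lec bM$. For $I_2$, Lemma~\ref{lem}(i), (ii) and \eqref{vv} give $\|\Gamma^\flat(s)N\|_{p'}\lec M\min\{\lambda^{-1},\lambda^{-2}\}$. Hence, by \eqref{compare},
\[
|I_2|\lec bM\int_0^\infty\lambda^{-1/p}\min\{\lambda^{-1},\lambda^{-2}\}\,\lambda\dd\lambda\lec bM .
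\]
Finally, $N\in L^2(\Sigma)$, because $v$ is the trace of an $H^2$ function. Since $\int_0^\infty(\kappa+s^2\kappa^3)e^{-2s\kappa}\dd s=\frac34$ for all $\kappa>0$, the spectral theorem for $A^\flat$ gives $I_3=\frac34\langle v^*,N\rangle$. Thus $|I_3|\lec bM$, by \eqref{cancel} and \eqref{vv}. This completes the proof of \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $w\in C^1([t_0,T);L^2(\Omega))\cap C([t_0,T);D(A))$ solves
\[
w_t+Aw=\PP\bigl(f-\dv(w\otimes w)\bigr),
\]
where $f\in L^{4/3}((t_0,T);L^2(\Omega))$ and $\p_3w\in L^q((t_0,T);L^p(\Omega))$. Then, for every $x_0\in\overline\Omega$,
\[
\lim_{\rho\to0}\frac1{\rho^2}\int_{T-\rho^2}^T\int_{B_\rho(x_0)\cap\Omega}|w|^3=0 .
\]
\end{corollary}

\begin{proof}
Let $b(t)$ and $M(t)$ be the quantities of Proposition~\ref{prop} for $w(t)$. By \eqref{trace}, $M$ is continuous and $\cE_a(w)$ is $C^1$ on $[t_0,T)$. By \eqref{lyap} and \eqref{main_est},
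\[
\frac{\mathrm d}{\mathrm dt}\cE_a(w)+\frac12\cD_a(w)\le C\bigl(b^q+\|f\|_{L^2}^{4/3}\bigr)M
\]
for almost every $t$. We integrate in time, take the supremum over $a$, and apply Gronwall's inequality. This shows that $M$ is bounded on $[t_0,T)$ and that $\sup_a\int_{t_0}^T\cD_a(w)\dd t<\infty$. By \eqref{L4},
\begin{equation}\label{supL4}
\sup_a\int_{t_0}^T\|w[a]\|_4^4\dd t<\infty .
\end{equation}

Let $Q_\rho$ be the region of integration in the statement, and let $a$ be the third coordinate of $x_0$. By \eqref{supL4}, $\int_{Q_\rho}|w|^4=O(\rho)$. Writing $w=w[a]+(w-w[a])$ and using \eqref{holder} and H\"older's inequality, we also get
\[
\int_{Q_\rho}|w|\lec\rho^4\Bigl(\int_{T-\rho^2}^T\|w[a]\|_4^4\dd t\Bigr)^{1/4}+\rho^4\Bigl(\int_{T-\rho^2}^Tb^q\dd t\Bigr)^{1/q}=o(\rho^4).
\]
Therefore $\int_{Q_\rho}|w|^3\le(\int_{Q_\rho}|w|)^{1/3}(\int_{Q_\rho}|w|^4)^{2/3}=o(\rho^2)$.
\end{proof}

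Before turning to the theorems, we collect the known facts that we need. A strong solution belongs to $C^1((0,T);L^2)\cap C((0,T);H^2)$ and satisfies the energy equality. Consequently $u\cdot\na u\in L^m_tL^\kappa_x$ whenever $1<m<2$ and $2/m+3/\kappa=4$. Maximal regularity for the Stokes system (see \cite{GS}, and \cite{A} for the channel), applied to $u-S(t-t_0)u(t_0)$, gives
\begin{equation}\label{maxreg}
u_t,\ \na^2u,\ \na\pi\in L^m\bigl((t_0,T);L^\kappa(D)+L^2(D)\bigr)\qquad\text{for }0<t_0<T .
\end{equation}
In particular, $(u,\pi)$ is a suitable weak solution up to time $T$, in the interior and near flat parts of the boundary.

Let $Q_\rho(x)\coloneqq(B_\rho(x)\cap D)\times(T-\rho^2,T)$, and call $x$ regular if $u$ is bounded on some $Q_\rho(x)$. There are absolute constants $\varepsilon,c,C>0$ for which the following hold at interior points and at points of a flat part of the boundary.
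\begin{itemize}
\item[(a)] If $\limsup_{\rho\to0}\rho^{-2}\int_{Q_\rho(x)}|u|^3\le\varepsilon$, then $x$ is regular; see \cite[Theorem~1.1]{GKT1} and \cite[Theorem~1.1]{GKT2}.
\item[(b)] Suppose that $B_\rho(x)\cap D$ is a ball or a half-ball, and let $\bar\pi(t)$ be the mean of $\pi$ over it. If $\rho^{-2}\int_{Q_\rho(x)}(|u|^3+|\pi-\bar\pi|^{3/2})\le\varepsilon$, then $|u|\le C/\rho$ on $Q_{c\rho}(x)$; see \cite{CKN,Se1,Se2}.
\item[(c)] The points that are not regular form a set of zero one-dimensional Hausdorff measure; see \cite{CKN,Se1}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm_loc}]
We localize as in Neustupa and Penel \cite{NP}. After a translation and a rotation about the $x_3$-axis, we may assume that $B\cap D=B\cap\Omega$. (In the interior case we simply place $B$ inside $\Omega$.) By (c), some sphere $\p B_R(x_0)\subset B$ meets $\overline D$ only at regular points. By compactness, there exist $R_1<R<R_2$ and $t_0\in(0,T)$ such that $B_{R_2}(x_0)\subset B$ and $u$ is bounded on $\cO\times(t_0,T)$, where
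\[
\cO\coloneqq\Omega\cap\{R_1<|x-x_0|<R_2\}.
\]
Let $\phi\in C_0^\infty(B_{R_2}(x_0))$ equal $1$ near $\overline{B_{R_1}(x_0)}$. Let $\cB$ be the Bogovskii operator of the Lipschitz domain $\cO$. It is a right inverse of the divergence that maps functions of mean zero boundedly from $W^{k,\rho}_0(\cO)$ to $W_0^{k+1,\rho}(\cO)$, for $k=0,1$ and $1<\rho<\infty$; see \cite[Section~III.3]{G}. The function $g\coloneqq u\cdot\na\phi$ belongs to $H^1_0(\cO)$ and has mean zero.

Set $w\coloneqq\phi u-\cB g$, extended by zero to $\Omega$. Then $w\in C^1([t_0,T);L^2)\cap C([t_0,T);D(A))$, and $w$ solves the equation in Corollary~\ref{cor} with
\[
f=(\pi-\pi_{\cO})\na\phi-2\na\phi\cdot\na u-u\Delta\phi-\cB(u_t\cdot\na\phi)+\Delta\cB g+w\cdot\na w-\phi\,u\cdot\na u,
\]
where $\pi_{\cO}(t)$ is the mean of $\pi$ over $\cO$. This force vanishes outside $\overline{\cO}$. Since $g$ is bounded, we have $\cB g\in L^\infty_tW^{1,\rho}_x$ for every $\rho<\infty$. Hence $w$ is bounded on $\cO\times(t_0,T)$, and $\p_3w\in L^q((t_0,T);L^p(\Omega))$.

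The terms in $f$ involving $\pi$ and $u_t$ belong to $L^{4/3}_tL^2_x$, by \eqref{maxreg} with $(m,\kappa)=(\frac43,\frac65)$ and the embedding $W^{1,6/5}\subset L^2$. All the other terms belong to $L^2_tL^2_x$, by the energy equality. Corollary~\ref{cor} therefore applies. As $w=u$ near $x_0$, the point $x_0$ is regular by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Theorem~\ref{thm_loc}, every point of $\overline D$ is regular. Fix $t_0\in(0,T)$. We have $u\in L^3(D\times(t_0,T))$, and \eqref{maxreg} holds with $(m,\kappa)=(\frac32,\frac98)$. By the Poincar\'e-Sobolev inequality and dominated convergence, for each fixed small $\rho$ the quantity in (b) tends to $0$ as $|x|\to\infty$.

We apply (b) with a fixed small radius $\rho$ at boundary points, and with radius $c\rho/2$ at points whose distance from $\p D$ is at least $c\rho/2$. This shows that $u$ is bounded outside a large ball for $t$ near $T$. By compactness, $u$ is bounded on $D\times(t_1,T)$ for some $t_1<T$. Testing \eqref{NSE} with $Au$, where $A$ is now the Stokes operator of $D$, gives
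\[
\frac{\mathrm d}{\mathrm dt}\|\na u\|_{L^2}^2\le\|u\|_{L^\infty}^2\|\na u\|_{L^2}^2 .
\]
Thus $u$ remains bounded in $H^1_0(D)$ up to time $T$, and the local existence theorem continues it beyond $T$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem}]
\emph{Step 1. Ukai's formula.} We take the Fourier transform in $x'=(x_2,x_3)$, with dual variable $\xi$, and write $k=|\xi|$ and $h=(h_1,h')$. For $f$ with values in $\mathbb C^2$, set $\iota f\coloneqq(0,f)$. Let
\[
Jg(x_1)\coloneqq\int_0^{x_1}e^{-k(x_1-y)}g(y)\dd y,\qquad n\coloneqq\Bigl(-1,\frac{i\xi}k\Bigr),
\]
and
\[
\cU h\coloneqq h'+\frac{i\xi}kh_1,\qquad\cV f\coloneqq\iota f+n\,J(i\xi\cdot f).
\]
Direct computation shows that $\dv\cV f=0$, that $\cV f=\iota f$ on the wall, and that $\cU\cV f=f$. If $h_1=0$ on the wall, then the identity $i\xi\cdot\cU h=\dv h-(\p_1+k)h_1$ gives
\begin{equation}\label{VU}
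\cV\cU h=h+n\,J\dv h .
\end{equation}
If also $\dv h=0$, then $|\cU h|^2=|h|^2+k^{-1}\p_1|h_1|^2$, and the last term integrates to zero in $x_1$. Hence $\cV$ is a unitary map from $L^2(\Omega)^2$ onto $\PP L^2(\Omega)$, with inverse $\cU$. Applying the same identity to the derivatives of solenoidal test fields, we see that $\cV$ also identifies the Dirichlet forms on $H^1_0$.

Let $E(s)$ and $E_N(s)$ denote the Dirichlet and Neumann heat semigroups of $\Omega$. We conclude that
\[
S(s)=\cV E(s)\cV^*,
\]
which is a form of the formula in \cite{U}. Setting $\xi_3=0$ throughout gives the corresponding formula for $S^\flat$.

Since $\p_1J=I-kJ$, we have
\[
\na\cV=\iota\na+\mathfrak m,
\]
where the entries of $\mathfrak m(\xi)$ are combinations of $I$ and $kJ$, with coefficients that are homogeneous of degree one in $\xi$ and smooth for $\xi\ne0$. The operators $k^{|\alpha|}\p_\xi^\alpha(kJ)$ and their adjoints are bounded on every $L^r(0,\infty)$, uniformly in $\xi$.

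\smallskip
\emph{Step 2. Kernel bounds.} By scaling we may take $s=1$. We say that an operator-valued symbol $T(\xi)$ has order $\sigma\in(0,1]$ if
\[
\|\p_\xi^\alpha T(\xi)\|_{L^{r_1}(0,\infty)\to L^{r_2}(0,\infty)}\lec_\alpha k^{\sigma-|\alpha|}e^{-k^2/2}\qquad\text{for all }\alpha .
\]
The part of such a symbol where $k\approx2^j$ has a kernel of norm at most $C2^{j(2+\sigma)}e^{-c4^j}(1+2^j|x'|)^{-4}$. Summing in $j$, we bound the norm of the whole kernel by $C(1+|x'|)^{-2-\sigma}$. Young's inequality in $x_2$ then gives the representation in (i) and the bound \eqref{kernel}. Integrating the kernel in $x_3$ amounts to setting $\xi_3=0$, which gives $T^\flat$. The same conclusions hold, with any $\sigma$, for derivatives of $E$, whose kernels obey Gaussian bounds. We call such terms Gaussian.

Because $\cV E\varphi$ vanishes on the wall, an integration by parts gives
\[
S\dv=-\cV(\iota\na E+\mathfrak mE)^*,\qquad\na S\dv=-(\iota\na+\mathfrak m)(\iota\na E+\mathfrak mE)^*.
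\]
Every term of $\na S\dv$ is either Gaussian or contains $\mathfrak m$ or $\mathfrak m^*$, in which case it has order $1$. The same is true after applying $s\p_s$. This proves (i) for $\Gamma\dv$.

Every term of $S\dv$ is also Gaussian or of order $1$, except for the one in which $nJ(i\xi\cdot{})$ acts on $(\p_1E)^*=-\p_1E_N$. For this term we use
\[
kJ\p_1g=k(I-kJ)g-ke^{-kx_1}g(0),
\]
with $g$ in the range of $E_N$. Since $\|ke^{-kx_1}\|_{L^{r_2}(0,\infty)}\lec k^{1-1/r_2}$, with the corresponding bounds for its $\xi$-derivatives, the term has order $\frac12$ when $r_2\ge2$. This completes the proof of (i).

On $\Sigma$, after extension by zero, $\p_jJ$ is the Fourier multiplier $i\xi_j/(i\xi_1+|\xi_2|)$ on $\RR^2$, for $j=1,2$. By the Marcinkiewicz theorem, these multipliers and $n$ are bounded on $L^\rho(\RR^2)$ for $1<\rho<\infty$. Thus $\cV^\flat$ and its adjoint are bounded on $L^\rho(\Sigma)$. Since $\na S^\flat=(\iota\na+\mathfrak m)^\flat E^\flat(\cV^\flat)^*$, part (ii) follows.

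\smallskip
\emph{Step 3. Comparison with the planar flow.} For $h\in H^1_0(\Omega)^3$ we have $\p_1Eh_1=E_N\p_1h_1$, and so
\[
\p_1E\,\cU h=\p_1Eh'-\frac{i\xi}kE_N(i\xi\cdot h')+\frac{i\xi}kE_N\dv h .
\]
Let $G(s)h$ be the expression $(\iota\na+\mathfrak m)E(s)\cU h$ with the last of these three terms omitted. All terms of $G$ and $s\p_sG$ are Gaussian or of order $1$, so both operators satisfy \eqref{kernel} with $(\nu,\sigma)=(1,1)$. Moreover $G(s)u=\na S(s)u$, since $\dv u=0$. Now \eqref{holder} gives \eqref{holderS}, and also
\begin{equation}\label{G1}
\|\na S(s)u[a]-G^\flat(s)v\|_p\lec\lambda^{-1}\int K_1(\tau)\,b\,|\tau|^\beta\dd\tau\lec b\,\lambda^{-1/p}.
\end{equation}

Let $d\coloneqq\p_1v_1+\p_2v_2$ and $v^*\coloneqq\cV^\flat\cU^\flat v$. By \eqref{VU}, $v^*=v+nJd$. By the definition of $G$, the only nonzero entry of $\na S^\flat(s)v^*-G^\flat(s)v$ is, up to sign, the Hilbert transform in $x_2$ of $E_N^\flat(s)d$.

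To estimate $d$ we average in $x_3$, as in \cite[Lemma~2.1]{CCZ}. For $l>0$ let $\bar v_l\coloneqq l^{-1}\int_a^{a+l}u[\tau]\dd\tau$. This field vanishes on the wall, and $\dv\bar v_l=l^{-1}(u_3[a]-u_3[a+l])$. Hence
\begin{equation}\label{dsplit}
d=\dv(v-\bar v_l)+\dv\bar v_l,\qquad\|v-\bar v_l\|_p\le b\,l^{\beta},\qquad\|\dv\bar v_l\|_p\le b\,l^{-1/p}.
\end{equation}
Taking $l=\lambda$, we obtain $\|E_N^\flat(s)d\|_p\lec b\lambda^{-1/p}$. Together with \eqref{G1}, this proves \eqref{compare} for the first component of $\Gamma$. The second component is treated in the same way, with $s\p_s$ applied to each operator.

Finally, we extend $v$ and $d$ by zero and integrate by parts to get
\[
\langle v^*,\dv(v\otimes v)\rangle=\frac12\int_\Sigma d\,|v|^2-\langle\na(nJd),v\otimes v\rangle=\int_{\RR^2}d\,\Pi .
\]
Here $\Pi$ is obtained from $v\otimes v$ by Fourier multipliers that are bounded on $L^{p'}(\RR^2)$, as seen in Step~2. Since $v\otimes v$ vanishes on the wall, $\|\Pi\|_{W^{1,p'}(\RR^2)}\lec\|v\otimes v\|_{W^{1,p'}(\Sigma)}$. Using \eqref{dsplit} with $l=1$ and moving the divergence in its first term onto $\Pi$, we obtain \eqref{cancel}.
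\end{proof}

\end{document}
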